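\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tri}{\,\triangle\,}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\epsilon}

\title[A short proof for $(2k,4k)$-sum-free sets]
{A short proof of the Jing--Wu bound for $(2k,4k)$-sum-free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B30; Secondary 42A05}

\begin{document}

\begin{abstract}
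Let $A$ be a set of $N$ positive integers and fix $k\geq1$. Jing and Wu
showed that some dilate of $A$ places $N/6k+c_k\log N/\log\log N$ of its
elements in a $(2k,4k)$-sum-free arc of the circle. We give a short,
self-contained proof. An entropy count replaces Littlewood--Paley theory,
H\"older's inequality replaces Bourgain's projection lemma, and an identity
for the square wave removes the need to sieve non-multiplicative
coefficients.
\end{abstract}

\maketitle

\section{Introduction}

For positive integers $k<\ell$, a subset of an abelian group is
\emph{$(k,\ell)$-sum-free} if no sum of $k$ of its elements equals a sum of
$\ell$ of its elements, repetitions being allowed. The case $(1,2)$ is that
of \emph{sum-free} sets. Let $\M_{(k,\ell)}(N)$ be the largest integer $m$
such that any $N$ positive integers include a $(k,\ell)$-sum-free set of
size $m$.

The basic lower bound is due to Erd\H os \cite{Erdos}. If
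$\Omega\subseteq\TT=\mathbb R/\ZZ$ is $(k,\ell)$-sum-free, then so is
$\{a\in A:ax\in\Omega\}$ for every $x\in\TT$, and the average size of this
set is $|\Omega||A|$. The choice $\Omega=(1/3,2/3)$ gives
$\M_{(1,2)}(N)\geq N/3$. Alon and Kleitman \cite{AK} raised this to
$(N+1)/3$, and Bourgain \cite{Bourgain} to $(N+2)/3$, while Eberhard, Green
and Manners \cite{EGM} showed that the coefficient $1/3$ is optimal. Bedert
\cite{Bedert} obtained the first unbounded gain, of order $\log\log N$, and
Han and Zhong \cite{HZ} have recently improved it to $\sqrt{\log N}$.

For general pairs, $\M_{(k,\ell)}(N)=N/(k+\ell)+o(N)$ by
\cite{Eberhard,JW1}. Kneser's inequality $|X+Y|\geq\min(1,|X|+|Y|)$ for
nonempty open $X,Y\subseteq\TT$ \cite{Kneser} shows that an open
$(k,\ell)$-sum-free subset of $\TT$ has measure at most $1/(k+\ell)$. It is
called \emph{maximal} when equality holds. Jing and Wu \cite{JW2} proposed
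that the averaging argument can always be beaten by an unbounded amount.

\begin{conjecture}\label{conj}
Fix $k<\ell$. For each set $A$ of $N$ positive integers one can choose a
maximal $(k,\ell)$-sum-free set $\Omega\subseteq\TT$ with
\[
\max_{x\in\TT}\sum_{a\in A}\Big(\one_\Omega-\frac1{k+\ell}\Big)(ax)
\geq\omega(N),
\]
where $\omega$ does not depend on $A$ and $\omega(N)\to\infty$.
\end{conjecture}

This is known with $\omega(N)\gg\log N/\log\log N$ for the pairs $(1,3)$
\cite{Bourgain}, $(k,5k)$ \cite{JW1} and $(2k,4k)$ \cite{JW2}. The theorem
of Han and Zhong also covers $(2k,4k)$, but only with $\sqrt{\log N}$. The
purpose of this note is to simplify the proof of the main theorem of
\cite{JW2}.

\begin{theorem}[Jing--Wu]\label{thm:main}
There is an absolute constant $c>0$ with the following property. If $k\geq1$
and $A$ is a set of $N\geq3$ positive integers, then some maximal
$(2k,4k)$-sum-free set $\Omega\subseteq\TT$ satisfies
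\[
\max_{x\in\TT}\sum_{a\in A}\Big(\one_\Omega-\frac1{6k}\Big)(ax)
\geq\frac ck\cdot\frac{\log N}{\log\log N}.
\]
In particular,
\[
\M_{(2k,4k)}(N)\geq\frac N{6k}+\frac ck\cdot\frac{\log N}{\log\log N}.
\]
\end{theorem}

The factor $1/k$ is the one obtained in the proof in \cite{JW2}, whose
statement fixes $k$ and absorbs it into the constant.\footnote{A bound valid
for all $N$ must depend on $k$. Let $A=\{1,2,4,\dots,2^{N-1}\}$ and let $k$
be divisible by $2^d-1$ for all $1\leq d<N$. With $j=2k/(2^d-1)$ we have
$j\cdot2^da+(2k-j)a=4ka$, so no two elements of $A$ form a
$(2k,4k)$-sum-free set.}

We keep Bourgain's strategy, which is to sieve a cosine series and a sine
series, combine them into a nearly one-sided series, and apply the test
function of McGehee, Pigno and Smith \cite{MPS}. We also keep the idea of
Jing and Wu of passing to the set $A\tri(3\cdot A)$. Three steps become much
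shorter.

First, when $A\tri(3\cdot A)$ is small, \cite{JW2} uses the
Littlewood--Paley theorem and a separate sieve. We use a telescoping sum of
entropies. Second, \cite{JW2} controls the remainder left by the main sieve
by quoting a lemma from \cite[Section 5]{Bourgain} and an estimate from
\cite{JW1}. We prove what is needed with one application of H\"older's
inequality, and carry it through a single induction. Third, the sine series
in \cite{JW2} has non-multiplicative coefficients, and sieving it requires a
case analysis by divisibility by $2$, $3$ and $9$. We observe that this
series is a multiple of $s(x)-s(3x)$, where $s$ is the square wave. The set
$A\tri(3\cdot A)$ then appears before the sieve, and all coefficients are
completely multiplicative. Beyond basic Fourier analysis, the estimates use
only Pinsker's inequality and Mertens' bound.

Section~\ref{sec:many} deals with sets having many $3$-adic valuations.
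Section~\ref{sec:L1} proves an $L^1$ estimate of Littlewood type.
Section~\ref{sec:few} applies it to the remaining sets and completes the
proof of Theorem~\ref{thm:main}.

\subsection*{Notation}
Put $e(x)=e^{2\pi ix}$ and $3\cdot A=\{3a:a\in A\}$, and let $v_3(a)$ be the
exponent of $3$ in $a$. Norms and inner products refer to Lebesgue measure
on $\TT$, which is preserved by $x\mapsto dx$ for each nonzero integer $d$.
The \emph{spectrum} of $h$ is the support of $\wh h$. Implied constants are
absolute. We use the functions $\phi=\one_{(1/3,2/3)}-1/3$ and
$s=\one_{(0,1/2)}-\one_{(1/2,1)}$, whose expansions in $L^2(\TT)$ are
\begin{equation}\label{eq:series}
\phi(x)=-\frac{\sqrt3}{\pi}\sum_{n\geq1}\frac{\chi_3(n)}n\cos(2\pi nx),
\qquad
s(x)=\frac4\pi\sum_{n\geq1}\frac{\chi_2(n)}n\sin(2\pi nx).
\end{equation}
Here $\chi_3$ is the nonprincipal character modulo $3$, and $\chi_2$ is the
indicator function of the odd integers.

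\section{When $A$ has many $3$-adic valuations}\label{sec:many}

Let $A$ be a set of $N$ positive integers, and let $L$ be the number of
values that $v_3$ takes on $A$. This parameter measures how close $A$ can be
to $3\cdot A$.

\begin{lemma}\label{lem:chains}
We have $|A\tri(3\cdot A)|\geq N/L$.
\end{lemma}

\begin{proof}
Group the elements of $A$ by the value of $a/3^{v_3(a)}$. Each group has at
most $L$ members, and its least member does not lie in $3\cdot A$.
\end{proof}

We next show that a large $L$ forces a large sum-free dilate. The averaging
over three translates below comes from Shakan \cite{Shakan}. Han and Zhong
\cite{HZ} combine it with convexity to get the sharper bound $L\ll T^2$,
relying on estimates of Koukoulopoulos, Maynard and Yang. We can afford to
lose a logarithm, so it is enough to count entropy, as in the proof of
Chang's inequality in \cite{IMR}. Recall Pinsker's inequality
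\cite[Lemma 11.6.1]{CT}: if $w,w'$ are positive step functions of integral
$1$, then $\int w\log(w/w')\geq\frac12\|w-w'\|_1^2$.

\begin{proposition}\label{prop:many}
Suppose that $T\geq1$ and $\sum_{a\in A}\phi(ax)<T$ for all $x\in\TT$. Then
$L\leq32T^2\log(N+1)$.
\end{proposition}

\begin{proof}
For $v\geq0$ put
\[
w_v(x)=1-\frac1T\sum_{a\in A,\ 3^v\mid a}\phi(ax).
\]
Then $\int w_v=1$, $0<w_0\leq N+1$, and $w_v=1$ for large $v$. Since
$\phi(y)+\phi(y+1/3)+\phi(y+2/3)=0$ almost everywhere, we have
\[
w_{v+1}(x)=\frac13\sum_{j=0}^2w_v\Big(x+\frac j{3^{v+1}}\Big)
\quad\text{almost everywhere.}
\]
Thus each $w_v$ is positive almost everywhere. As $w_{v+1}$ has period
$3^{-v-1}$, the same identity gives
$\int w_v\log w_{v+1}=\int w_{v+1}\log w_{v+1}$. By Pinsker's inequality,
\[
\int w_v\log w_v-\int w_{v+1}\log w_{v+1}
=\int w_v\log\frac{w_v}{w_{v+1}}\geq\frac12\|w_v-w_{v+1}\|_1^2.
\]
If $a$ is the least element of $A$ with $v_3(a)=v$, then the Fourier
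coefficient of $w_{v+1}-w_v$ at $a$ is $\wh\phi(1)/T=-\sqrt3/(2\pi T)$.
Hence $\|w_v-w_{v+1}\|_1\geq1/(4T)$ for $L$ values of $v$. Summing over $v$
gives $L/(32T^2)\leq\int w_0\log w_0\leq\log(N+1)$.
\end{proof}

\section{A Littlewood-type estimate}\label{sec:L1}

Littlewood's conjecture, proved in \cite{Konyagin,MPS}, says that an
exponential sum with $M$ distinct integer frequencies has $L^1$-norm
$\gg\log M$. We need this bound to survive the remainder left by a sieve.

Given an integer $r\geq2$, put $Q=r^4$, and let $\cn$ be the set of integers
$n>1$ with no prime factor $p\leq Q$. For a finite set $X$ of positive
integers and $m\geq0$, define
\[
\rho_X(m)=\sum_{\substack{b\in X,\ n\in\cn\\ bn=m}}\frac1n .
\]
The first lemma takes the place of Bourgain's. Its proof borrows the method
that Lewko and Radziwi\l\l\ \cite{LR} used for GCD sums.

\begin{lemma}\label{lem:tail}
If $|X|=t$, then $\sum_m\rho_X(m)^2\leq2t^{1+1/r}/r^2$.
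\end{lemma}

\begin{proof}
By monotone convergence we may replace $\cn$ by a finite subset $\cn'$. Let
$\xi$ be the random completely multiplicative function whose values at the
primes are independent and uniform on the unit circle. The variables $\xi(m)$
are orthonormal. Put $D=\sum_{b\in X}\xi(b)$ and
$Z=\sum_{n\in\cn'}\xi(n)/n$. Since $\EE|D|^2=t$ and $|D|\leq t$, H\"older's
inequality gives
\begin{align*}
\sum_m\rho_X(m)^2=\EE|DZ|^2
&\leq\big(\EE|D|^2\big)^{1-1/r}\big(\EE|D|^2|Z|^{2r}\big)^{1/r}\\
&\leq t^{1+1/r}\big(\EE|Z^r|^2\big)^{1/r}.
\end{align*}
Now $Z^r=\sum_m\tau(m)\xi(m)/m$, where $\tau(m)$ counts the ordered
factorizations of $m$ into $r$ elements of $\cn'$. If $\tau(m)\neq0$, then
$m>Q^r$, and $m$ has at most $\log m/\log Q$ prime factors, counted with
multiplicity. Assigning each prime to one of the $r$ factors, we see that
$\tau(m)\leq r^{\log m/\log Q}=m^{1/4}$. Therefore
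\[
\EE|Z^r|^2\leq\sum_{m>Q^r}m^{-3/2}\leq2Q^{-r/2}=2r^{-2r}.\qedhere
\]
\end{proof}

The second lemma uses the test function of \cite{MPS}, truncated by a Fej\'er
kernel as in \cite{Bourgain,JW1,JW2}. We estimate the gain at each step of
the construction, so the test function never has to be expanded.

\begin{lemma}\label{lem:MPS}
Let $b_1<\dots<b_M$ be positive integers, and let
$F(x)=\sum_{i=1}^M\eps_ie(b_ix)$ with $\eps_i=\pm1$. Suppose that
$R\in L^2(\TT)$ satisfies
\begin{equation}\label{eq:local}
\sum_{|m|\leq b_t\log M}|\wh R(m)|^2\leq\frac t{400}
\qquad(1\leq t\leq M).
\end{equation}
Then $\|F+R\|_1\geq J/20$, where $J=\lfloor\log M/\log200\rfloor$.
\end{lemma}

\begin{proof}
Starting from $\Phi_0=0$, we construct trigonometric polynomials
$\Phi_1,\dots,\Phi_J$ such that, with $t=200^j$,
\begin{enumerate}
\item[(i)] $\|\Phi_j\|_\infty\leq1$;
\item[(ii)] the spectrum of $\Phi_j$ lies in $[-2jb_t,b_t]$;
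\item[(iii)] $\operatorname{Re}\langle F+R,\Phi_j\rangle\geq j/20$.
\end{enumerate}
The lemma follows from (i) and (iii) with $j=J$.

Suppose that $\Phi_{j-1}$ has been constructed, and put
\[
P(x)=\frac1{2t}\sum_{i\leq t}\eps_ie(b_ix),
\qquad\text{so that}\quad
|P|\leq\frac12,\quad\|P\|_2=\frac1{2\sqrt t}.
\]
The function $2|P|$ is real and Lipschitz, so it has an absolutely convergent
Fourier series $\sum c_me(mx)$ with $c_{-m}=\overline{c_m}$. Define
\[
W(x)=c_0+2\sum_{m<0}c_me(mx),\qquad U=e^{-W}.
\]
Then $\operatorname{Re}W=2|P|$ and $\|W\|_2^2\leq2\|2P\|_2^2=2/t$. Expanding
the exponential shows that $U$ has spectrum in $(-\infty,0]$. We have
$e^{-2y}\leq1-y$ for $0\leq y\leq1/2$, and $|1-e^{-z}|\leq|z|$ for
$\operatorname{Re}z\geq0$. Hence
\begin{equation}\label{eq:U}
|P|+|U|\leq1,\qquad\|1-U\|_2\leq\sqrt{2/t}.
\end{equation}
Let $\cf$ be the Fej\'er kernel with $\wh\cf(m)=\max(1-|m|/(2b_t),0)$, which
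is nonnegative and has integral $1$. Set
\[
\Phi_j=P*\cf+\Phi_{j-1}\cdot(U*\cf).
\]
Then $|\Phi_j|\leq(|P|+|U|)*\cf\leq1$, which is (i). Property (ii) holds
because $U*\cf$ has spectrum in $[-2b_t,0]$.

For (iii), write $\Phi_j-\Phi_{j-1}=P*\cf-E$, where
$E=\Phi_{j-1}\cdot((1-U)*\cf)$. By \eqref{eq:U}, $\|E\|_2\leq\sqrt{2/t}$.
The spectrum of $E$ lies in $[-2jb_t,b_{t/200}]$, and this interval contains
only $t/200$ frequencies of $F$. Thus
\[
\langle F,P*\cf\rangle=\frac1{2t}\sum_{i\leq t}\wh\cf(b_i)\geq\frac14,
\qquad
|\langle F,E\rangle|\leq\sqrt{\frac t{200}}\sqrt{\frac2t}=\frac1{10}.
\]
Since $2j\leq\log M$, the hypothesis \eqref{eq:local} covers the whole
spectrum of $P*\cf-E$, and so
\[
|\langle R,P*\cf-E\rangle|
\leq\frac{\sqrt t}{20}\Big(\frac1{2\sqrt t}+\sqrt{\frac2t}\Big)<\frac1{10}.
\]
The step therefore gains at least $1/4-1/10-1/10=1/20$, which proves (iii).
\end{proof}

Together the two lemmas give the estimate that we shall use.

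\begin{corollary}\label{cor:key}
Let $B$ be a set of $M\geq200$ positive integers, let $\eps(b)=\pm1$ for
$b\in B$, and take $r=\lceil20\log M\rceil$. If $R\in L^2(\TT)$ satisfies
$|\wh R(m)|\leq\rho_B(|m|)$ for all $m\in\ZZ$, then
\[
\Big\|\sum_{b\in B}\eps(b)e(bx)+R(x)\Big\|_1\gg\log M.
\]
\end{corollary}

\begin{proof}
List $B$ as $b_1<\dots<b_M$, and let $X=\{b_1,\dots,b_t\}$. Every element of
$\cn$ exceeds $\log M$, so $\rho_B(m)=\rho_X(m)$ for $m\leq b_t\log M$. As
$r\geq100$ and $t^{1/r}\leq2$, Lemma~\ref{lem:tail} bounds the sum in
\eqref{eq:local} by $8t/10^4\leq t/400$. Now apply Lemma~\ref{lem:MPS}.
\end{proof}

\section{When $A$ has few $3$-adic valuations}\label{sec:few}

If $L$ is small, then $B=A\tri(3\cdot A)$ is large by
Lemma~\ref{lem:chains}. We exploit this for the pair $(2,4)$. Put
\[
f=\one_{(1/6,1/3)}-\frac16,\qquad
g(x)=\sum_{a\in A}f(ax),\qquad
K=\max_{x\in\TT}g(x).
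\]
Since $\int g=0$, we have $\|g\|_1=2\int\max(g,0)\leq2K$. Comparing values on
the six arcs $(j/6,(j+1)/6)$ gives
\begin{equation}\label{eq:identities}
f(x)+f(-x)=\phi(2x),\qquad f(x)-f(-x)=\frac{s(x)-s(3x)}2.
\end{equation}
The first identity also holds at the endpoints of these arcs.

\begin{proposition}\label{prop:few}
If $M=|B|\geq200$, then $K\gg\log M/\log\log M$.
\end{proposition}

\begin{proof}
The function $\eps=\one_A-\one_{3\cdot A}$ equals $\pm1$ on $B$ and vanishes
elsewhere. By \eqref{eq:identities}, almost everywhere,
\begin{align*}
\sum_{b\in B}\eps(b)\phi(2bx)&=g(x)+g(-x)-g(3x)-g(-3x),\\
\sum_{b\in B}\eps(b)s(bx)&=2g(x)-2g(-x).
\end{align*}
Both sums have $L^1$-norm at most $8K$. In view of \eqref{eq:series}, the
functions
\begin{align*}
C(x)&=\sum_{b\in B}\eps(b)\sum_{n\geq1}\frac{\chi_3(n)}n\cos(2\pi nbx),\\
S(x)&=\sum_{b\in B}\eps(b)\sum_{n\geq1}\frac{\chi_2(n)}n\sin(2\pi nbx)
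\end{align*}
therefore satisfy $\|C\|_1+\|S\|_1\ll K$.

Take $r=\lceil20\log M\rceil$ and $Q=r^4$ as in Corollary~\ref{cor:key}. Let
$\Pi$ be the product of the primes $p\leq Q$, let $\mu$ be the M\"obius
function, and set
\[
h(x)=\sum_{d\mid\Pi}\frac{\mu(d)}d
\big(\chi_3(d)C(dx)+i\chi_2(d)S(dx)\big).
\]
Mertens' bound $\prod_{p\leq Q}(1+1/p)\ll\log Q$ and the triangle inequality
give $\|h\|_1\ll K\log\log M$.

On the other hand, $\chi_2$ and $\chi_3$ are completely multiplicative, and
$\sum_{d\mid\gcd(n,\Pi)}\mu(d)$ is the indicator function of $\{1\}\cup\cn$.
Hence $h(x)=\sum_{b\in B}\eps(b)e(bx)+R(x)$, where
\[
R(x)=\sum_{b\in B}\eps(b)\sum_{n\in\cn}
\frac{\chi_3(n)\cos(2\pi nbx)+i\sin(2\pi nbx)}n.
\]
Each numerator equals $e(nbx)$ or $-e(-nbx)$, so
$|\wh R(m)|\leq\rho_B(|m|)$. Corollary~\ref{cor:key} gives
$\|h\|_1\gg\log M$, and the proposition follows.
\end{proof}

It remains to combine the two propositions and pass from $(2,4)$ to
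$(2k,4k)$. The latter step follows \cite{JW2}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $K\gg\log N/\log\log N$. The step function $g$ has mean
zero, takes values in $\frac16\ZZ$, and equals $-N/6$ near $0$. Thus
$K\geq1/6$, and we may assume that $N$ is large. We may also assume that
$K\leq\log N$. By \eqref{eq:identities},
\[
\sum_{a\in A}\phi(2ax)=g(x)+g(-x)\leq2K\qquad\text{for all }x\in\TT.
\]
Proposition~\ref{prop:many} with $T=2K+1$ now gives $L\ll(\log N)^3$. Hence
$\sqrt N\leq|B|\leq2N$ by Lemma~\ref{lem:chains}, and
Proposition~\ref{prop:few} yields $K\gg\log N/\log\log N$.

Now let $k\geq1$, and consider the arcs
\[
\Omega_j=\Big(\frac{j+1/6}k,\frac{j+1/3}k\Big),\qquad0\leq j<k.
\]
A sum of $4k$ points of the real interval $\Omega_j$, minus a sum of $2k$ of
its points, lies in $(2j,2j+1)$ and so is not an integer. Thus $\Omega_j$ is
$(2k,4k)$-sum-free in $\TT$, and it is maximal because its length is
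$1/(6k)$. Finally,
\[
\sum_{j=0}^{k-1}\sum_{a\in A}\Big(\one_{\Omega_j}-\frac1{6k}\Big)(ax)=g(kx).
\]
Choose $x$ with $g(kx)=K$. For some $j$ the inner sum is at least $K/k$,
which proves the first assertion. The set $\{a\in A:ax\in\Omega_j\}$ is then
$(2k,4k)$-sum-free and has at least $N/(6k)+K/k$ elements, which proves the
second.
\end{proof}

\end{document}
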